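\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\FS}{\omega_{\rm FS}}

\begin{document}

\title[On the converse of the structure theorem]
{On the converse of the structure theorem for \\ semi-positive holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A projective manifold with semi-positive holomorphic sectional curvature is a flat unitary bundle of rationally connected manifolds over a flat base. We study which bundles occur. We first prove that positivity of holomorphic sectional curvature can be lifted from the K\"ahler quotients of a torus action, one level of the moment map at a time. We then treat torus actions of complexity one with an invariant morphism to $\PP^1$, in every dimension. A K\"ahler class contains an invariant metric with positive holomorphic sectional curvature if and only if all of its K\"ahler quotients have positive orbifold Euler characteristic. The same condition governs arbitrary K\"ahler metrics on the associated flat bundles with dense monodromy. We obtain new positively curved manifolds, and we show that the converse of the structure theorem fails already in dimension three.
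\end{abstract}

\section{Introduction}\label{sec1}

The theorem of Howard--Smyth--Wu and Mok \cite{HSW81, Mok88} is a complete classification: a compact K\"ahler manifold has a K\"ahler metric with semi-positive bisectional curvature exactly when it is a flat unitary bundle of Hermitian symmetric manifolds over a flat base. For holomorphic sectional curvature only one direction is known. Heier--Wong \cite{HW20} and Yang \cite{Yan18} proved that positivity implies rational connectedness. Matsumura \cite{Mat22} proved that a projective manifold $X$ with semi-positive holomorphic sectional curvature has a locally trivial morphism to a flat manifold with rationally connected fiber $F$, and that the universal cover of $X$ is holomorphically isometric to $\C^q\times F$. This was extended to compact K\"ahler manifolds in \cite{ZZ23, Mat25}.

To turn this structure theorem into a classification, one must decide which fibers and which monodromies occur. By Lemma \ref{flat-lem} below, this amounts to deciding when $F$ carries such a metric that is invariant under a prescribed compact group. For the trivial group this is close to Yau's Problem 67 in \cite{Yau93}. Metrics with positive holomorphic sectional curvature have been constructed on Hirzebruch surfaces \cite{Hit75}, on projective bundles over positively curved manifolds \cite{AHZ18}, and on flag manifolds (see \cite{LP26}). S.~Zhang \cite{Zha26} recently constructed them on projective toric manifolds and their iterated point blow-ups, and hence on all rational surfaces. In the toric case an invariant metric exists in every K\"ahler class. We show that an obstruction appears as soon as the torus loses one dimension, and we determine it exactly.

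By a \emph{toric fibration} we mean a smooth projective variety $F$ of dimension $n\geq 2$ with an effective algebraic action of $T_\C=(\C^*)^{n-1}$ and an invariant surjective morphism $f:F\to\PP^1$ with connected fibers. Every smooth rational projective variety with such an action becomes a toric fibration after equivariant blow-ups. Let $T\subset T_\C$ be the compact torus, let $\alpha$ be a K\"ahler class on $F$, and let $\mu:F\to\Delta$ be the moment map of an invariant K\"ahler form in $\alpha$. For $m\in\Delta$ and $b\in\PP^1$, the set $\mu^{-1}(m)\cap f^{-1}(b)$ is one $T$-orbit. We write $k_b(m)$ for the multiplicity of the divisor $f^*b$ at the points of this orbit, and put
$$
\chi_\alpha(m):=2-\sum_{b\in\PP^1}\Big(1-\frac{1}{k_b(m)}\Big).
$$
This is the orbifold Euler characteristic of the K\"ahler quotient at the level $m$. The function $\chi_\alpha$ takes finitely many values and can be read off from polyhedra determined by $\alpha$ (see Subsection \ref{subsec2-2}). Our main result is the following.

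\begin{theo}\label{main}
Let $f:F\to\PP^1$ be a toric fibration and let $\alpha$ be a K\"ahler class on $F$. Let $X=(\C^q\times F)/\Gamma$ be a flat bundle over an abelian variety $\C^q/\Gamma$ whose monodromy is a dense subgroup of $T$.

\noindent $(1)$ The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\chi_\alpha(m)>0$ for every $m\in\Delta$.
\item[(b)] The class $\alpha$ contains a $T$-invariant K\"ahler metric with positive holomorphic sectional curvature.
\item[(c)] $X$ has a K\"ahler metric with semi-positive holomorphic sectional curvature whose restriction to the fibers has class $\alpha$ and positive holomorphic sectional curvature.
\end{itemize}
$(2)$ If $X$ has any K\"ahler metric with semi-positive holomorphic sectional curvature and class $\alpha$ on the fibers, then $\chi_\alpha\geq0$ on $\Delta$.

\noindent $(3)$ If $n\leq 4$ and the fibers of $f$ are reduced, then the conditions in $(1)$ hold for a dense open set of K\"ahler classes. For each $n\geq5$ there is a toric fibration with reduced fibers for which they fail in every K\"ahler class. For $n\geq 6$ it can be chosen so that $X$ has no K\"ahler metric with semi-positive holomorphic sectional curvature.
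\end{theo}

No symmetry of the metric on $X$ is assumed in (c) or in (2). We record two consequences. The first shows that the conclusions of the structure theorem do not characterize the curvature condition. The second answers Yau's blow-up question affirmatively for general points on the manifolds of Theorem \ref{main}.

\begin{coro}\label{cor}
$(1)$ There is a flat unitary bundle of rational surfaces over an elliptic curve which has no K\"ahler metric with semi-positive holomorphic sectional curvature, although its fiber has one with positive holomorphic sectional curvature. It is the blow-up of a semi-positively curved threefold along a totally geodesic elliptic curve.

\noindent $(2)$ If a toric fibration $F$ has a K\"ahler class with $\chi_\alpha>0$, then the blow-up of $F$ at any number of general points has a K\"ahler metric with positive holomorphic sectional curvature.
\end{coro}

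The existence part of Theorem \ref{main} rests on the next theorem, which holds for torus actions of any complexity. It allows us to use a different metric at each level of the moment map, with no condition on how fast these metrics vary. Here $K_\xi$ is the holomorphic vector field associated with $\xi\in\ft=\operatorname{Lie}T$. The \emph{reduced curvature} $\hR$ is defined in \eqref{eq-hat}; where the action is free, it is the curvature of the K\"ahler quotient.

\begin{theo}\label{lift}
Let a compact torus $T$ act holomorphically on a compact K\"ahler manifold $(M,\omega)$ with a moment map $\mu:M\to\Delta=\mu(M)$. Let $\varphi_m$ be $T$-invariant functions depending smoothly on $m\in\Delta$. Put $\omega_m=\omega+dd^c\varphi_m$, and let $\mu_m$ be the corresponding moment map. Assume the following.
\begin{itemize}
\item[(i)] There is $c>0$ such that $|K_\xi|^2_{\omega_m}\geq c|K_\xi|^2_\omega$ on $M$ for all $\xi$ and $m$.
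\item[(ii)] If $\mu_m(x)=m$, then $\omega_m$ is positive at $x$, and $\hR_{\omega_m}(v)>0$ for every non-zero $v\in T_{M,x}$ orthogonal to all the $K_\xi$.
\end{itemize}
Then the class of $\omega$ contains a $T$-invariant K\"ahler metric with positive holomorphic sectional curvature.
\end{theo}

The hypothesis is also necessary, as the constant family shows. For a toric fibration the quotients are curves, and the required family can be built from superharmonic functions.

\begin{theo}\label{family}
If $\chi_\alpha>0$ on $\Delta$, then the class $\alpha$ contains a family $\omega_m$ satisfying {\rm(i)} and {\rm(ii)}.
\end{theo}

Theorem \ref{lift} is a K\"ahler counterpart, with parameters, of Cheeger's deformation \cite{Che73}, and was suggested by the lifting theorem for Ricci curvature of Searle--Wilhelm \cite{SW15}. The use of K\"ahler reduction to produce positive holomorphic sectional curvature, and the degeneration argument for Corollary \ref{cor} (2), come from \cite{Zha26}.

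These results fall short of a general classification of the fibers. We do not decide whether $F$ itself can carry a non-invariant positively curved metric when (a) fails. We also do not decide the existence of semi-positive metrics when $\min\chi_\alpha=0$.

\section{Preliminaries}\label{sec2}

We put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\overline\partial$, and we identify the form $dd^c\Phi$ with the hermitian form $g=(\Phi_{i\bar j})$. For a K\"ahler metric and a tangent vector $v$, extended with constant coefficients in holomorphic coordinates, we write
\begin{equation}\label{eq-R}
R(v):=R(v,\bar v,v,\bar v)=-\partial_v\partial_{\bar v}\,g(v,\bar v)+\big|\partial_v\, g(v,\bar{\,\cdot\,})\big|^2 ,
\end{equation}
where the last norm is the dual norm. The holomorphic sectional curvature is $R(v)/|v|^4$. A metric $h=e^u|dz|^2$ on a curve is identified with its area form, and $\Ric(h)=-dd^cu$. On $\PP^1$ we normalize $\int\FS=1$, so that $\Ric(\FS)=2\FS$. The chordal distance $\|z,b\|$ satisfies $dd^c\log\|z,b\|^2=\delta_b-\FS$.

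\subsection{Curvature of K\"ahler quotients}\label{subsec2-1}

Let $T=(S^1)^r$ act holomorphically on a K\"ahler manifold. On $T_\C$ we use the coordinates $\rho_a=\log|t_a|^2$ and the vector fields $K_\xi=\sum\xi_at_a\,\partial/\partial t_a$. A moment map satisfies $\overline\partial\mu_\xi=g(K_\xi,\cdot)$. Adding $dd^c\varphi$ to the K\"ahler form adds $K_\xi\varphi$ to $\mu_\xi$. A vector $v$ is called \emph{horizontal} if it is orthogonal to all the $K_\xi$, that is, if $v(\mu)=0$. We define
\begin{equation}\label{eq-hat}
Q_\xi(v):=\partial\overline\partial\mu_\xi(v,\bar v),\qquad
\hR(v):=R(v)+\sup_{\xi\in\ft}\big(4Q_\xi(v)-2|K_\xi|^2\big).
\end{equation}
Thus $R(v)\leq\hR(v)\leq+\infty$. Part (1) of the following lemma is the formula of O'Neill and Kobayashi \cite{Kob87}. We include a proof to fix the constants.

\begin{lemm}\label{quot-lem}
$(1)$ If the action is locally free at $x$ and $v$ is horizontal, then $\hR(v)$ is the value of $R$ on the image of $v$ in the K\"ahler quotient at the level $\mu(x)$.

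\noindent $(2)$ Let $T'$ be a subtorus fixing $x$, and let $M'$ be the component of its fixed locus through $x$. If $v$ is tangent to $M'$, then $\hR(v)$ can be computed in $M'$. If $v$ is not tangent to $M'$ and the weights of $T'$ on the normal space are linearly independent, then $\hR(v)=+\infty$.
\end{lemm}

\begin{proof}
(1) Take coordinates $(w,\tau)$ centered at $x$ with $K_\xi=\xi\cdot\partial_\tau$, and an invariant potential $\Phi(w,\rho)$, where $\rho=\tau+\bar\tau$. We may assume $\mu(x)=0$. Write
$$
\Phi=\Phi(w,0)+\langle a(w),\rho\rangle+\tfrac12\langle\rho,B(w)\rho\rangle+O(|\rho|^3).
$$
After adding a polynomial in $w$ to $\tau$, we may assume that $a(w)=Q(w)+O(|w|^3)$ with $Q$ hermitian. The quotient metric has the potential
$$
\min_\rho\Phi=\Phi(w,0)-\tfrac12\langle Q(w),B(0)^{-1}Q(w)\rangle+O(|w|^5).
$$
Since $\Phi_{vv\bar\tau}(x)=0$, formula \eqref{eq-R} shows that its curvature is $R(v)+2\langle Q(v),B(0)^{-1}Q(v)\rangle$. This equals $\hR(v)$.

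(2) The submanifold $M'$ is totally geodesic, and $Q_\xi$ and $K_\xi$ restrict to it. For $\xi\in\operatorname{Lie}T'$ we have $K_\xi(x)=0$ and $Q_\xi(v)=\sum\langle w_k,\xi\rangle|v_k|^2$, where the $v_k$ are the normal components of $v$ and the $w_k$ are their weights. If the $w_k$ are independent, we can make all the $\langle w_k,\xi\rangle$ arbitrarily large.
\end{proof}

\subsection{Toric fibrations}\label{subsec2-2}

Let $f:F\to\PP^1$ be a toric fibration, and put $r=n-1$. We recall its structure from \cite[Chapter IV]{KKMS73} and \cite{AHS08, IS11}. There are a non-empty finite set $S\subset\PP^1$ and a projective toric manifold $Y$ such that $f^{-1}(B)=Y\times B$ equivariantly, where $B=\PP^1\setminus S$. Put $F^\circ=T_\C\times B$. For $b\in S$, let $z_b$ be an affine coordinate vanishing at $b$, and put $s_b=\log|z_b|^2$. Over a disc around $b$, the map $f$ is identified with a proper toric morphism $z_b:F_b\to\C$, where $F_b$ is a toric manifold with the torus $T_\C\times\C^*$.

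Since $F$ is rational and $F^\circ$ has trivial Picard group, we can write $\alpha=\sum c_D[D]$, where $D$ runs over the components of $F\setminus F^\circ$. A \emph{potential for $\alpha$} is an invariant function $\Phi$ on $F^\circ$ such that $dd^c\Phi+\sum c_D[D]$ is a smooth form on $F$. Two potentials differ by a smooth function on $F$. We normalize the moment map by $\mu=\partial\Phi/\partial\rho$.

The class $\alpha$ is positive on the curves in the fibers. Hence it defines a Delzant polyhedron whose normal fan is the fan of $F_b$:
$$
P_b=\{(m,y)\in\Delta\times\R\;:\;y\geq g_b(m)\},\qquad g_b=\max_{D\subset f^{-1}(b)}a_D .
$$
Here $a_D$ is the affine function defined by
$$
l_D\,\big(y-a_D(m)\big)=\langle v_D,m\rangle+l_D\,y+c_D ,
$$
where $(v_D,l_D)$ is the primitive generator of the ray of $D$. The integer $l_D\geq1$ is the multiplicity of $D$ in $f^*b$. The moment image of an orbit closure depends only on the equivariant class. Therefore, for any invariant K\"ahler form in $\alpha$, the orbit $\mu^{-1}(m)\cap f^{-1}(b)$ lies on exactly those $D$ with $a_D(m)=g_b(m)$. Consequently
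\begin{equation}\label{eq-k}
k_b(m)=\sum_{a_D(m)=g_b(m)}l_D .
\end{equation}

Let $\omega$ be an invariant closed $(1,1)$-form in $\alpha$ which is positive on the fibers over $B$. For $z\in B$ and $m\in\Delta$, choose $x\in f^{-1}(z)\cap\mu^{-1}(m)$. Let $\tilde v$ be the lift of $\partial/\partial z$ at $x$ that is $\omega$-orthogonal to the fiber. We call $h_m:=|\tilde v|^2_\omega\,|dz|^2$ the \emph{reduced form} of $\omega$ at the level $m$.

\begin{lemm}\label{red-lem}
$(1)$ The form $h_m$ is smooth on $B\times\Delta$, and depends smoothly on any parameters of $\omega$. For $m$ in the interior of $\Delta$, we have $h_m=dd^cp_m$ with $p_m=\min_\rho(\Phi-\langle m,\rho\rangle)$.

\noindent $(2)$ The form $\omega$ is positive at $x$ if and only if $h_m(z)>0$. In this case $\hR(\tilde v)/|\tilde v|^4$ is the curvature of $h_m$ at $z$, and $\hR(v)=+\infty$ for every horizontal vector $v$ that is not a multiple of $\tilde v$.
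\end{lemm}

\begin{proof}
The function $|\tilde v|^2_\omega$ is smooth and invariant on $Y\times B$. A smooth invariant function on a toric manifold is a smooth function of the moment map, also with parameters \cite{Sch75}. The formula for $h_m$ and the positivity statement follow by taking the Schur complement of the Hessian of $\Phi$.

For the rest, apply Lemma \ref{quot-lem} (2) to the stabilizer $T'$ of $x$. The normal weights are independent because $Y$ is toric. The horizontal vectors tangent to $M'$ are the multiples of $\tilde v$. The quotient of $M'$ at the level $m$ is $(B,h_m)$, so Lemma \ref{quot-lem} (1) applies.
\end{proof}

Fix $C>\max g_b$. The set $P_b\cap\{y\leq C\}$ is a Delzant polytope, and it defines a toric compactification of $F_b$. Its Guillemin metric \cite{Gui94} has the symplectic potential $G=\sum\ell\log\ell$, summed over the primitive affine functions defining the facets. We use the following result.

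\begin{theo}[{\cite{Zha26}}]\label{Zhang}
The Guillemin metric of a Delzant polytope has positive holomorphic sectional curvature.
\end{theo}

Let $\Phi_b(\rho,s_b)$ be the Legendre transform of $G$. It is a K\"ahler potential of this metric, and it is a potential for $\alpha$ near $f^{-1}(b)$. At the level $m$ its reduced potential is $\max_y(y s_b-G(m,y))$. Hence its reduced form is $N\,|dz_b|^2/|z_b|^2$, where
\begin{equation}\label{eq-N}
\frac1N=G_{yy}=\sum_{D\subset f^{-1}(b)}\frac{l_D}{y-a_D(m)}+\frac1{C-y},\qquad s_b=G_y(m,y),\qquad \frac{dy}{ds_b}=N .
\end{equation}
The Cauchy--Schwarz inequality gives $N_{yy}<0$, and clearly $N_y\leq1$. Put $L_b(s_b,m):=\log N$. Then
\begin{equation}\label{eq-L}
\partial_sL_b=N_y\leq1,\qquad \partial_s^2L_b=NN_{yy}<0 .
\end{equation}

Every potential for $\alpha$ differs from $\Phi_b$ by a bounded function near $f^{-1}(b)$. Thus $p_m=g_b(m)s_b+O(1)$ near $b$. If $\omega$ is K\"ahler near $f^{-1}(S)$, it follows that
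\begin{equation}\label{eq-A}
\int_Bh_m=\mathcal A(m):=-\sum_{b\in S}g_b(m)
\end{equation}
for interior $m$. A K\"ahler form dominates a positive multiple of $f^*\FS$. Hence $\mathcal A$ is bounded below by a positive constant on $\Delta$.

\subsection{Flat bundles}\label{subsec2-3}

\begin{lemm}\label{flat-lem}
Let $F$ be a rationally connected projective manifold, and let $\C^q/\Gamma$ be an abelian variety. Let $\varrho:\Gamma\to\Aut(F)$ have relatively compact image, and put $X=(\C^q\times F)/\Gamma$. A K\"ahler metric on $F$ is the restriction to a fiber of a K\"ahler metric on $X$ with semi-positive holomorphic sectional curvature if and only if it is $\varrho$-invariant and has semi-positive holomorphic sectional curvature.
\end{lemm}

\begin{proof}
For such an invariant metric, the product with a flat metric descends to $X$.

Conversely, let $X$ have semi-positive holomorphic sectional curvature. The projection to $\C^q/\Gamma$ is its maximal rationally connected fibration. By the structure theorem (\cite[Theorem 1.1]{Mat22}, \cite[Theorem 1.1]{Mat25}), the universal cover has a second trivialization over $\C^q$ in which the metric is the product of a flat metric and a semi-positively curved metric $g_F$. The deck transformations preserve the fibers and their orthogonal complements. Hence they act on $F$ through a representation $\varrho'$ by isometries of $g_F$.

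The two trivializations differ by a holomorphic map $a:\C^q\to\Aut(F)$, which we normalize by $a(0)={\rm id}$. It satisfies
$$
a(u+\gamma)=\varrho'(\gamma)\,a(u)\,\varrho(\gamma)^{-1}\qquad(\gamma\in\Gamma).
$$
Thus $a$ has relatively compact image in $\Aut^0(F)$. This group is linear algebraic, since $H^1(F,\mathcal O_F)=0$. By Liouville's theorem $a$ is constant, and so $\varrho'=\varrho$.
\end{proof}

\section{Proof of the main result}\label{sec3}

We first prove the lifting theorem, by realizing $M$ as a K\"ahler quotient of $M\times T_\C$ with a very large second factor. We then construct the family of Theorem \ref{family}. After that, the Gauss--Bonnet formula on the singular quotients gives the converse, and Theorem \ref{main} follows.

\begin{theo}[=Theorem \ref{lift}]
Under the assumptions {\rm(i)} and {\rm(ii)}, the class of $\omega$ contains a $T$-invariant K\"ahler metric with positive holomorphic sectional curvature.
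\end{theo}

\begin{proof}
\emph{Step 1: a form on $M\times T_\C$.}
Condition (i) is open and convex. We may therefore extend $\varphi_m$ smoothly to all $m\in\R^r$, with compact support in $m$, so that (i) still holds with a smaller $c$. At a maximum point of $\mu_{m,\xi}$ we have $|K_\xi|^2_{\omega_m}=K_\xi\mu_{m,\xi}=0$. By (i), the field $K_\xi$ vanishes there, so $\mu_{m,\xi}=\mu_\xi$ at that point. Since $\Delta$ is convex, we obtain $\mu_m(M)\subset\Delta$ for all $m$.

Choose $a>0$ and $e\in\R^r$ such that the gradient of
$$
\psi(\sigma)=a\log\Big(1+\sum_je^{\sigma_j}\Big)-\langle e,\sigma\rangle
$$
maps $\R^r$ onto an open simplex containing $\Delta$ and the support of the family. Let $\Lambda$ be a large number. On $T_\C$ we use the local holomorphic coordinates $\zeta=\Lambda^{-1}\log t$, and we put $\sigma=\zeta+\bar\zeta$ and $m=\nabla\psi(\sigma)$. In these coordinates $\omega_Z:=dd^c\psi(\sigma)$ is a multiple of the Fubini--Study metric and does not depend on $\Lambda$. We define
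$$
\Omega:=\omega+dd^c\big(\varphi_{m(\sigma)}(x)+\Lambda\psi(\sigma)\big)=\Omega_0+\Lambda\omega_Z\quad\text{on }M\times T_\C .
$$
The form $\Omega_0$ is also independent of $\Lambda$ in the coordinates $(x,\zeta)$.

Let $T_\C$ act by $t'\cdot(x,t)=(t'x,t'^{-1}t)$. This action is free, and its quotient is $M$. Its vector fields and its moment map are
$$
K'_\xi=K_\xi-\Lambda^{-1}\xi\cdot\partial_\zeta,\qquad
\nu=\mu_m(x)-m-\Lambda^{-1}\partial_\sigma\varphi_{m(\sigma)}(x).
$$
We have
\begin{equation}\label{eq-K}
|K'_\xi|^2_\Omega=|K_\xi|^2_{\omega_m}+\Lambda^{-1}\psi''(\xi,\xi)+O\big(\Lambda^{-1}|K_\xi||\xi|+\Lambda^{-2}|\xi|^2\big).
\end{equation}
The error term vanishes outside a compact set of $\sigma$. By (i), the right-hand side is positive for all $\xi\neq0$ when $\Lambda$ is large.

\smallskip
\emph{Step 2: the quotient metric.}
For $\theta\in\R^r$, let $e^{\theta/2}\in T_\C$ be the positive real element with $\rho=\theta$. The map $\theta\mapsto\nu(e^{\theta/2}x,e^{-\theta/2})$ is the gradient of
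$$
\kappa_x(\theta)=\int_0^\theta\langle\mu(e^{\theta'/2}x),d\theta'\rangle+\varphi_{m(-\theta/\Lambda)}(e^{\theta/2}x)+\Lambda\psi(-\theta/\Lambda).
$$
This function has positive definite Hessian by \eqref{eq-K}. It is proper, because $\Delta$ lies in the interior of the simplex. Hence it has a unique minimum point, which depends smoothly on $x$. It follows that $\nu^{-1}(0)/T=M$, and that the reduced form is
$$
\omega_\Lambda=\omega+dd^c\min_\theta\kappa_x .
$$
This is a smooth $T$-invariant form in the class of $\omega$.

On $\nu^{-1}(0)$ we have $m=\mu_m(x)+O(\Lambda^{-1})$. As $\Lambda\to\infty$, the pairs $(x,m)$ coming from $\nu^{-1}(0)$ therefore accumulate only in the compact set
$$
\mathcal Z=\{(x,m)\in M\times\Delta\;:\;\mu_m(x)=m\}.
$$
By (ii), the form $\omega_m$ is positive near $\mathcal Z$. Thus $\Omega$ is K\"ahler near $\nu^{-1}(0)$ for large $\Lambda$, and $\omega_\Lambda$ is K\"ahler.

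\smallskip
\emph{Step 3: the curvature.}
Let $V=(v,\eta)$ be a tangent vector at a point of $\nu^{-1}(0)$. We measure $v$ by $\omega$ and $\eta$ by $\omega_Z$, and we assume $|v|+|\eta|=1$. Apply \eqref{eq-R} to $\Omega$, using normal coordinates for $\omega_Z$ on the second factor. The first term is
$$
-\partial_v\partial_{\bar v}\,\omega_m(v,\bar v)+\Lambda R_{\omega_Z}(\eta)+O(|\eta|).
$$
In the second term we restrict the covector to $T_M$, which does not increase its norm. The restriction is $\partial_v\,\omega_m(v,\bar{\,\cdot\,})+O(|\eta|)$. Hence
\begin{equation}\label{eq-est}
R_\Omega(V)\geq R_{\omega_m}(v)+c'\Lambda|\eta|^4-C'|\eta|,
\end{equation}
with constants $c',C'>0$ independent of $\Lambda$.

Suppose that $\omega_\Lambda$ fails to have positive holomorphic sectional curvature along a sequence $\Lambda\to\infty$. By Lemma \ref{quot-lem} (1), there are horizontal vectors $V$ as above such that
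\begin{equation}\label{eq-neg}
R_\Omega(V)+4\,\partial\overline\partial\nu_\xi(V,\overline V)-2|K'_\xi|^2_\Omega\leq0\qquad\text{for all }\xi\in\ft .
\end{equation}
Taking $\xi=0$ and using \eqref{eq-est}, we get $\eta\to0$. After passing to a subsequence, the base points converge to some $(x,m)\in\mathcal Z$, and $v$ converges to a unit vector, again denoted by $v$.

In the coordinates $(x,\zeta)$, the map $\nu$ converges smoothly to $\mu_m(x)-m$. Hence $V(\nu)=0$ gives $v(\mu_m)=0$ in the limit. For each fixed $\xi$, we pass to the limit in \eqref{eq-neg} by means of \eqref{eq-K} and \eqref{eq-est}. The result is
$$
R_{\omega_m}(v)+4Q_\xi(v)-2|K_\xi|^2_{\omega_m}\leq0 .
$$
Thus $\hR_{\omega_m}(v)\leq0$, which contradicts (ii).
\end{proof}

We next construct the family. Near a special fiber we must keep a smooth metric on $F$, and this forces a certain amount of curvature onto the quotient curve. The point of the proof is that this amount is essentially the one counted by $\chi_\alpha$.

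\begin{theo}[=Theorem \ref{family}]
If $\chi_\alpha>0$ on $\Delta$, then $\alpha$ contains a family $\omega_m$ satisfying {\rm(i)} and {\rm(ii)}.
\end{theo}

\begin{proof}
Put $\gamma=\min\chi_\alpha>0$ and $k_0=\max_{b,m}k_b(m)$. Fix $\epsilon>0$ with $\epsilon|S|\leq\gamma/4$ and $\epsilon\leq1/(4k_0)$. The construction depends on a small number $\delta>0$. All implied constants are independent of $\delta$ and $m$.

\smallskip
\emph{Step 1: the slopes of the toric models.}
Fix $b\in S$ and consider the function $N$ in \eqref{eq-N}. It is concave in $y$, and it is comparable to $y-g_b(m)$ when this quantity is small. Let $\beta_b(m)$ be the value of $N_y$ at the first point where $N=4\delta$. We claim that for each $m\in\Delta$ there is $m'\in\Delta$ such that
\begin{equation}\label{eq-beta}
\frac{1-O(\sqrt\delta)}{k_b(m')}\leq\beta_b(m)\leq1\qquad\text{for all }b\in S .
\end{equation}
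Let $I_b(m)$ be the set of components $D$ of $f^{-1}(b)$ with $g_b(m)-a_D(m)\leq\sqrt\delta$. When $N=4\delta$, formula \eqref{eq-N} gives
$$
N\sum_{D\in I_b(m)}\frac{l_D}{y-a_D}=1-O(\sqrt\delta).
$$
The Cauchy--Schwarz inequality then yields
$$
N_y=N^2\Big(\sum_D\frac{l_D}{(y-a_D)^2}-\frac1{(C-y)^2}\Big)\geq\frac{1-O(\sqrt\delta)}{\sum_{D\in I_b(m)}l_D}.
$$
There are only finitely many possible collections $(I_b(m))_b$, and $\Delta$ is compact. So, for small $\delta$, each collection that occurs has a point $m'\in\Delta$ with $a_D(m')=g_b(m')$ for all $b$ and all $D\in I_b(m)$. Together with \eqref{eq-k} and \eqref{eq-L}, this proves \eqref{eq-beta}.

In particular, $\beta_b$ is smooth in $m$ by the implicit function theorem. For small $\delta$, the functions $\beta'_b:=\beta_b-\epsilon$ satisfy
\begin{equation}\label{eq-beta2}
\frac1{2k_0}\leq\beta_b'\leq1,\qquad\sum_{b\in S}(1-\beta'_b)\leq2-\frac\gamma2 .
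\end{equation}

\smallskip
\emph{Step 2: metrics on the quotient curves.}
Define
$$
h^{\rm out}_m:=c(m)\prod_{b\in S}\|z,b\|^{-2(1-\beta'_b(m))}\,\FS ,
$$
where $c(m)>0$ is a smooth function such that the area differs from $\mathcal A(m)$ by at most $\delta$. By \eqref{eq-beta2}, the functions $c(m)^{\pm1}$ are bounded, and $\Ric(h_m^{\rm out})\geq(\gamma/2)\FS$ on $B$. Near $b\in S$ we can write
$$
h_m^{\rm out}=\exp\big(\beta_b'\,s_b+e_b(z_b,m)\big)\frac{|dz_b|^2}{|z_b|^2},
$$
where $e_b$ is smooth, and $e_b$ and its derivatives in $z_b$ are bounded.

Let $s^1<s^2<s^3$ be the first values of $s$ at which $L_b(s,m)$ equals $\log\delta$, $\log2\delta$ and $\log4\delta$. By \eqref{eq-L}, we have $\beta_b\leq\partial_sL_b\leq1$ on $[s^1,s^3]$. Hence $s^2-s^1$ and $s^3-s^2$ lie between $\log2$ and $2k_0\log2$. Define the smooth function $\sigma_b(m)$ by
$$
\beta_b'\cdot(s^2-\sigma_b)+e_b(0,m)=\log2\delta ,
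$$
and put
$$
h^{\rm in}_{b,m}:=\exp L_b(s_b+\sigma_b(m),m)\,\frac{|dz_b|^2}{|z_b|^2}.
$$
This is the reduced form at the level $m$ of the potential $\Phi_b(\rho,s_b+\sigma_b(m))$. It has positive curvature for $z_b\neq0$, by \eqref{eq-L}.

Consider the annulus $s^1\leq s_b+\sigma_b\leq s^3$. It shrinks to $b$ uniformly in $m$ as $\delta\to0$. On it we have
$$
\log\big(h^{\rm in}_{b,m}/h_m^{\rm out}\big)=E(s_b)+o(1),\qquad E'\geq\epsilon,\qquad E(s^2-\sigma_b)=0 .
$$
For small $\delta$, this logarithm is thus less than $-\epsilon/2$ on the inner circle and greater than $\epsilon/2$ on the outer circle.

Choose a smooth even convex function $\vartheta$ with $\vartheta(t)=|t|/2$ for $|t|\geq\epsilon/4$. The regularized minimum $(u+u')/2-\vartheta(u-u')$ of two strictly superharmonic functions is strictly superharmonic. On the annulus we take this regularized minimum of $\log h^{\rm in}_{b,m}$ and $\log h_m^{\rm out}$. We use $h^{\rm in}_{b,m}$ on the inner disc, and $h_m^{\rm out}$ outside all the outer circles. This defines a positively curved metric $h'_m$ on $B$, smooth on $B\times\Delta$.

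The discs bounded by the outer circles have area $O(\delta)$ for both $h^{\rm in}_{b,m}$ and $h_m^{\rm out}$. Therefore
\begin{equation}\label{eq-area}
\int_Bh'_m=\mathcal A(m)+O(\delta).
\end{equation}

\smallskip
\emph{Step 3: forms on $F$.}
Choose a partition of unity $\{\lambda_0,\lambda_b\}$ on $\PP^1$, where $\lambda_b$ is supported in a small disc around $b$ and equals $1$ near $b$. Let $\Phi_Y(\rho)$ be a toric K\"ahler potential on $Y$ with moment polytope $\Delta$. Then
$$
\widetilde\Phi_m:=\lambda_0\,\Phi_Y(\rho)+\sum_{b\in S}\lambda_b\,\Phi_b(\rho,s_b+\sigma_b(m))
$$
is a smooth family of potentials for $\alpha$. The corresponding form $\widetilde\omega_m$ is positive on the fibers over $B$. Near $f^{-1}(b)$ it is the pull-back of the Guillemin metric by an automorphism of $F_b$.

Let $\widetilde h_m$ be the reduced form of $\widetilde\omega_m$ at the level $m$. It equals $h^{\rm in}_{b,m}$ near $b$. Hence $\widetilde h_m-h'_m$ vanishes near $S$, and it is smooth on $\PP^1\times\Delta$ by Lemma \ref{red-lem}. Its integral $\iota(m)$ is smooth in $m$. By \eqref{eq-A} and \eqref{eq-area}, we have $\iota(m)=O(\delta)$ for interior $m$, and thus for all $m$.

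Fix a smooth form $\theta_0$ of integral $1$ with compact support in $B$, and put $h_m:=h'_m+\iota(m)\theta_0$. For small $\delta$, we have $h'_m=h_m^{\rm out}$ on the support of $\theta_0$. There the metrics $h_m^{\rm out}$ range over a $C^2$-compact family of positively curved metrics. So $h_m$ is a positively curved metric on $B$ once $\delta$ is small enough. We now fix $\delta$.

Since $h_m-\widetilde h_m$ has integral zero, we can solve $dd^cw_m=h_m-\widetilde h_m$ on $\PP^1$, smoothly in $m$. Define
$$
\omega_m:=\widetilde\omega_m+f^*dd^cw_m .
$$
The added term changes neither the moment map nor the restriction to the fibers. Thus the reduced form of $\omega_m$ at the level $m$ is $h_m$.

It remains to check (i) and (ii). The form $\omega_m$ is K\"ahler near $f^{-1}(S)$ and positive on the other fibers. The fields $K_\xi$ are tangent to the fibers, so (i) follows by compactness. Near $f^{-1}(S)$ we have $\omega_m=\widetilde\omega_m$, and there $\hR\geq R>0$ by Theorem \ref{Zhang}. Over $B$, condition (ii) follows from Lemma \ref{red-lem} (2), since $h_m$ is a positively curved metric.
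\end{proof}

We now turn to the obstruction.

\begin{prop}\label{nec}
If $\alpha$ contains a $T$-invariant K\"ahler metric with semi-positive $($resp.\ positive$)$ holomorphic sectional curvature, then $\chi_\alpha\geq0$ $($resp.\ $\chi_\alpha>0)$ on $\Delta$.
\end{prop}

\begin{proof}
Fix $m\in\Delta$. By Lemma \ref{red-lem} (2), the reduced metric $h_m$ on $B$ has semi-positive (resp.\ positive) curvature. It is given by $h_m=|dz|^2/|d(z\circ f)|^2$, where the norm is taken on the level set $\mu^{-1}(m)$. We first prove that
\begin{equation}\label{eq-cone}
h_m\geq c\,|z_b|^{2/k-2}\,|dz_b|^2\quad\text{near }b\in S,\qquad\text{where }k=k_b(m).
\end{equation}

We may work on the submanifold lying over the smallest face of $\Delta$ containing $m$. It contains the level set, and $df$ vanishes on its normal directions by invariance. As $z\to b$, the level set over $z$ approaches the orbit $\mu^{-1}(m)\cap f^{-1}(b)$. Near a point $x_0$ of this orbit, take toric coordinates in which $z_b\circ f$ is a unit times $x_1^{l_1}\cdots x_p^{l_p}$. Here $l_1+\dots+l_p=k$, and $\{x_1=\dots=x_p=0\}$ is the $T_\C$-orbit of $x_0$.

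We claim that all the $|x_j|$ are comparable on the level set near $x_0$. This is trivial if $p=1$. Let $p\geq2$. The Lie algebra of the stabilizer acts on $(x_1,\dots,x_p)$ through $\{\xi\in\R^p:\sum l_j\xi_j=0\}$, with weight $\xi_j$ on $x_j$. These weights are non-zero and pairwise distinct, so the coordinate directions are orthogonal at $x_0$. For such $\xi$, the function $\mu_\xi$ is constant and critical along $\{x=0\}$. Hence
$$
\mu_\xi-\mu_\xi(x_0)=\sum_j\xi_j\,c_j|x_j|^2+o(|x|^2),\qquad c_j>0 .
$$
On the level set, the vector $(c_j|x_j|^2)_j$ is therefore within $o(|x|^2)$ of a multiple of $(l_j)_j$. This proves the claim. Consequently $|z_b|$ is comparable to $|x|^k$, and $|d(z_b\circ f)|=O(|x|^{k-1})$. This gives \eqref{eq-cone}.

Now put
$$
u:=-\log(h_m/\FS)-\sum_{b\in S}\Big(1-\frac1{k_b(m)}\Big)\log\|z,b\|^2 .
$$
On $B$ we have $dd^cu=\Ric(h_m)-\chi_\alpha(m)\FS$. By \eqref{eq-cone}, the function $u$ is bounded above. So it extends to a quasi-subharmonic function on $\PP^1$, and $dd^cu$ has non-negative mass at each point of $S$. Integrating over $\PP^1$, we obtain $\chi_\alpha(m)\geq\int_B\Ric(h_m)$.
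\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{lift} and \ref{family} show that (a) implies (b), and Proposition \ref{nec} gives the converse. A metric invariant under a dense subgroup of $T$ is $T$-invariant. Hence (b) and (c) are equivalent by Lemma \ref{flat-lem}. Statement (2) follows from Lemma \ref{flat-lem} and Proposition \ref{nec}.

We prove (3). Suppose that the fibers are reduced. By \eqref{eq-k}, the integer $k_b(m)$ is the number of components $D$ with $a_D(m)=g_b(m)$. The equalities among these $a_D$, for all $b$ together, form a system of $\sum_b(k_b(m)-1)$ affine equations in $m\in\R^{n-1}$. Their constant terms can be varied independently by changing the coefficients $c_D$. Thus, for $\alpha$ outside a finite union of proper subspaces, no such system with more than $n-1$ equations has a solution. For these classes,
$$
\sum_b\Big(1-\frac1{k_b(m)}\Big)\leq\frac12\sum_b\big(k_b(m)-1\big)\leq\frac{n-1}2 .
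$$
The right-hand side is less than $2$ when $n\leq4$.

For the examples, choose distinct points $b_1,\dots,b_{n-1}\in\PP^1$. Let $F$ be the blow-up of $(\PP^1)^{n-1}\times\PP^1$ along the disjoint submanifolds $\{x_i=0\}\times\{b_i\}$. For every K\"ahler class, the polytope $\Delta$ is a box. The fiber over $b_i$ has two reduced components, and their moment images divide the box along a hyperplane on which the $i$-th coordinate is constant. These $n-1$ hyperplanes meet at a point $m\in\Delta$, and there
$$
\chi_\alpha(m)=2-\frac{n-1}2 .
$$
This number is zero for $n=5$ and negative for $n\geq6$. We conclude by (1) and (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Let $F$ be the blow-up of $\PP^1\times\PP^1$ at the five points $(0,b)$ with $b^5=1$. Let $T=S^1$ rotate the first factor, and let $f$ be the second projection. The surface $F$ has a K\"ahler metric with positive holomorphic sectional curvature by \cite{Zha26}. Let one generator of a lattice $\Gamma\subset\C$ act by an irrational rotation in $T$, and the other by the rotation of order five of the second factor. Put $X=(\C\times F)/\Gamma$.

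The threefold $(\C\times\PP^1\times\PP^1)/\Gamma$ has a locally product metric with semi-positive holomorphic sectional curvature. The five points sweep out a totally geodesic elliptic curve in it, and $X$ is the blow-up along this curve.

Suppose that $X$ had a K\"ahler metric with semi-positive holomorphic sectional curvature. By Lemma \ref{flat-lem}, the fiber $F$ would have one that is invariant under $T$ and under the rotation of order five. The five exceptional curves would then have the same area. Each of them joins the strict transform of $\{0\}\times\PP^1$ to the node of a singular fiber, so the five nodes would lie at the same level $m$. There $\chi_\alpha(m)=2-5/2<0$, which contradicts Proposition \ref{nec}.

(2) Let $p_1,\dots,p_d\in F^\circ$ have distinct images $b_1,\dots,b_d\in B$. A vertex $m_0$ of $\Delta$ corresponds to a $T$-fixed section $\Sigma$ of $f$. Since $\Sigma$ is a section, we have $k_b(m_0)=1$ for all $b$. By \eqref{eq-k}, all the $k_b$ are equal to $1$ near $m_0$.

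Choose a one-parameter subgroup of $T_\C$ under which each $p_i$ tends to the point $q_i$ of $\Sigma$ over $b_i$. Blowing up the resulting sections of $F\times\C$ gives a smooth projective family. Its fibers over $\C^*$ are isomorphic to the blow-up of $F$ at the $p_i$. Its central fiber $F_0$ is the blow-up at the $q_i$, which is again a toric fibration.

On $F_0$ take the K\"ahler class $\alpha_0=\alpha-\sum\varepsilon_iE_i$, where the $\varepsilon_i>0$ are small and distinct. The functions $k_b$ for $b\in S$ are unchanged. Let $\ell_1,\dots,\ell_{n-1}$ define the facets of $\Delta$ through $m_0$. Then $k_{b_i}=2$ on the hyperplane $\sum_j\ell_j=\varepsilon_i$, and $k_{b_i}=1$ elsewhere. These hyperplanes are disjoint, and they meet $\Delta$ only near $m_0$. Hence $\chi_{\alpha_0}>0$.

By Theorem \ref{main}, the manifold $F_0$ has a K\"ahler metric with positive holomorphic sectional curvature. By the stability theorem of Kodaira--Spencer \cite{KS60}, this metric extends to a smooth family of K\"ahler metrics on the nearby fibers. These still have positive holomorphic sectional curvature.
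\end{proof}

\begin{rem}
The obstruction $\chi_\alpha(m)\leq0$ may occur at a single level $m$, as in the examples above, and it may disappear under an arbitrarily small change of the K\"ahler class. We do not know whether (a) is also necessary for the existence of a possibly non-invariant metric in $\alpha$ with positive holomorphic sectional curvature.
\end{rem}

\end{document}
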